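\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Cw}{\mathbf{C}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Uab}{\U^{\mathrm{ab}}}
\newcommand{\RG}{\mathrm{R}\Gamma_c}
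\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\ol}{\otimes^{\mathrm{L}}}
\newcommand{\Db}[1]{\mathcal{D}^b(#1\text{-}\mathrm{mod})}
\newcommand{\subs}[1]{\bigskip\noindent\textbf{#1}\par\nobreak\medskip}

\begin{document}

\title{Restricting a Gelfand-Graev module\\ one reflection at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dudas's theorem that Deligne-Lusztig restriction to a torus sends a Gelfand-Graev module to a shift of the regular module. The proof is an induction on the length in the Weyl group. It uses only the Bruhat decomposition and standard properties of \'etale cohomology, and it applies with integral coefficients to every finite group of Lie type.
\end{abstract}

\section*{Introduction}

Consider a finite group of Lie type $G=\G^F$. Here $\G$ is connected reductive over $\F=\overline{\F}_p$, and some power of the isogeny $F$ is a Frobenius endomorphism, so Suzuki and Ree groups are allowed. Choose an $F$-stable Borel subgroup $\B=\T\U$ with $\T$ an $F$-stable maximal torus, and write $W$ for the Weyl group and $U$ for $\U^F$. The coefficient ring $\Lambda$ is the ring of integers of a finite extension of $\mathbb{Q}_\ell$, with $\ell\neq p$.

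To each $w\in W$, Deligne and Lusztig \cite{DL} attached a variety $\Y(\dot w)$ with commuting actions of $G$ and $\T^{wF}$. Its cohomology complex defines induction and restriction functors between the derived categories of these two groups \cite{BR1}. A $G$-regular character $\psi$ of $U$ gives an idempotent $e_\psi\in\Lambda U$ and a Gelfand-Graev module $\Gamma_\psi$. The purpose of this note is to reprove the following theorem of Dudas \cite{Du}.

\begin{thmintro}
For every $G$-regular character $\psi:U\to\Lambda^\times$ and every $w\in W$,
\[ e_\psi\RG(\Y(\dot w),\Lambda)\,\simeq\,\Lambda\T^{wF}[-\ell(w)] \]
in $\Db{\Lambda\T^{wF}}$. Hence the Deligne-Lusztig restriction of $\Gamma_\psi$ is a free $\Lambda\T^{wF}$-module of rank one placed in a single degree.
\end{thmintro}

\noindent The degree is given in theorem \ref{gg}. Like Dudas, we prove the finer statement conjectured by Bonnaf\'e and Rouquier \cite[Conjecture 2.7]{BR2}, which treats each Bruhat piece of $\Y(\dot w)$ separately (theorem \ref{br}).

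Bonnaf\'e and Rouquier settled the case of Coxeter elements \cite[Theorem 3.10]{BR2}. For general $w$, Dudas partitions the open piece of $\Y(\dot w)$ according to Deodhar's cells \cite{Deo}, finds equations for a quotient of each part, and controls the covering with group $\T^{wF}$ by Abhyankar's lemma. A second proof is due to Eteve \cite{E1}. It compares the cohomology of $\Y(\dot w)$ with that of Kazhdan-Laumon sheaves, and then computes the Whittaker average of these sheaves following Bezrukavnikov and Deshpande \cite{BD}. Eteve \cite{E2} and Zhu \cite{Zh} have since given proofs in the framework of monodromic Hecke categories and their categorical traces.

None of these tools is needed here. The obstacle to a direct induction on $\ell(w)$ is that the group $\T^{wF}$ changes with $w$. However, the open piece of $\Y(\dot w)$ is a covering of a double Schubert cell, and this covering is pulled back from $\U\times\T$. We can therefore fix a rank one local system on $\U\times\T$ and shorten the Weyl group element while the local system stays the same. At each step the double cell is the union of two parts:
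\begin{itemize}
\item a closed part, fibered in affine lines which carry no cohomology;
\item an open part, which is the product of the previous double cell with $\Gm$.
\end{itemize}
The factor $\Gm$ contributes the one-dimensional cohomology group attached to a Gauss sum. Nakayama's lemma then gives the result over $\Lambda\T^{wF}$.

Several ingredients are borrowed. The division into two parts is a single step of Deodhar's recursion. The treatment of the non-open Bruhat pieces is the argument of \cite[Section 3.1]{Du}, shortened by the use of a local system. The computation on $\Gm$ is Deligne's \cite[Section 4]{De}, and its counterpart in \cite{BR2} is Lemma 3.6. Treating one simple reflection at a time is a familiar device for Whittaker sheaves, see \cite{AB,BD,E1}. Our contribution is to apply it directly to the open piece of $\Y(\dot w)$.

Section 1 fixes the notation, recalls the standard facts we use and states the results. The induction is carried out in section 2, where Deligne-Lusztig varieties do not appear. Section 3 deduces the theorem.

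\section{Preliminaries}

\subs{1 - Cohomology and local systems}

Varieties are quasi-projective over $\F$. The letter $k$ always denotes a finite field of characteristic $\ell$ which is a $\Lambda$-algebra, and local systems have coefficients in $k$. Assertions (i)--(iv) below are in \cite[Expos\'es XVII and XVIII]{SGA4}. Assertion (v) is the Grothendieck-Ogg-Shafarevich formula \cite{Ra}.

\begin{prop}\label{coho}
Let $\cF$ be a local system on a variety $\X$.
\begin{itemize}
\item[\textup{(i)}] A closed subvariety $\Z$ gives a distinguished triangle
\[ \RG(\X\smallsetminus\Z,\cF)\longrightarrow\RG(\X,\cF)\longrightarrow\RG(\Z,\cF)\longrightarrow. \]
The same holds with coefficients in $\Lambda$, equivariantly for a finite group acting on $\X$ and preserving $\Z$.
\item[\textup{(ii)}] For a local system $\cF'$ on $\X'$, one has $\RG(\X\times\X',\cF\boxtimes\cF')\simeq\RG(\X,\cF)\otimes_k\RG(\X',\cF')$.
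\item[\textup{(iii)}] If $\RG(f^{-1}(a),\cF)=0$ for every fiber of a morphism $f:\X\to\X'$, then $\RG(\X,\cF)=0$.
\item[\textup{(iv)}] If $\X\to\X'$ is a locally trivial fibration with fiber $\mathbb{A}^d$, equivariant for a finite group $H$, then $\RG(\X,\Lambda)\simeq\RG(\X',\Lambda)[-2d]$ in $\Db{\Lambda H}$.
\item[\textup{(v)}] If $\X=\mathbb{P}^1\smallsetminus S$ with $S$ finite and $\cF$ has rank one, the Euler characteristic of $\RG(\X,\cF)$ is $2-|S|-\sum_{a\in S}\mathrm{Sw}_a(\cF)$, where $\mathrm{Sw}_a$ is the Swan conductor at $a$.
\end{itemize}
\end{prop}

Let $f:\widetilde\X\to\X$ be a torsor under a finite group $H$, and $\chi:H\to k^\times$ a character. The sheaf $f_*\Lambda$ is locally free of rank one over $\Lambda H$. So $\cF_\chi=k_\chi\otimes_{\Lambda H}f_*\Lambda$ is a rank one local system, and the projection formula (see \cite[Section 3]{BR1}) reads
\begin{equation}\label{proj}
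k_\chi\ol_{\Lambda H}\RG(\widetilde\X,\Lambda)\,\simeq\,\RG(\X,\cF_\chi).
\end{equation}
This construction is functorial. Suppose that $\varphi:\X'\to\X$ lifts to a morphism from an $H'$-torsor over $\X'$ to $\widetilde\X$, equivariant along a homomorphism $\iota:H'\to H$. Then
\begin{equation}\label{funct}
\varphi^*\cF_\chi\,\simeq\,\cF_{\chi\circ\iota}.
\end{equation}

A local system $\cF$ on an algebraic group is \emph{multiplicative} if its pullback under the product map is isomorphic to $\cF\boxtimes\cF$. If $f$ is an \'etale isogeny of commutative groups with kernel $H$, then (\ref{funct}), applied to the product map, shows that $\cF_\chi$ is multiplicative. When $f$ is an \'etale isogeny $\T\to\T$, we call $\cF_\chi$ a \emph{Kummer sheaf}. In that case $|H|$ is prime to $p$, so the pullback of a Kummer sheaf to any curve is tame.

\begin{lem}\label{gauss}
Let $q>1$ be a power of $p$. Let $\cA$ be the local system on $\Ga$ attached to the $\F_q$-torsor $\zeta\mapsto\zeta^q-\zeta$ and to a non-trivial character $\chi:\F_q\to k^\times$. Then
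\[ \RG(\Ga,\cA)=0\qquad\text{and}\qquad\RG(\Gm,\cA\otimes\cF)\simeq k[-1] \]
for every tame rank one local system $\cF$ on $\Gm$.
\end{lem}

\begin{proof}
The torsor is an affine line, whose cohomology is $\Lambda[-2]$ with trivial action of $\F_q$. Since $\chi\neq1$ and $q$ is invertible in $\Lambda$, formula (\ref{proj}) gives the first assertion. Proposition \ref{coho}.(v) then gives $\mathrm{Sw}_\infty(\cA)=1$. So $\cA\otimes\cF$ has Swan conductor $0$ at $0$ and $1$ at $\infty$, and its Euler characteristic on $\Gm$ is $-1$. Finally, $\mathrm{H}^0_c$ vanishes because $\Gm$ is not proper, and $\mathrm{H}^2_c$ vanishes because $\cA\otimes\cF$ is non-constant of rank one.
\end{proof}

We shall return from $k$ to $\Lambda$ by the following form of Nakayama's lemma.

\begin{lem}\label{nak}
Let $R$ be a finite commutative $\Lambda$-algebra, $M\in\Db{R}$ and $r\in\mathbb{Z}$. If $k\ol_RM$ is zero (resp.\ isomorphic to $k[-r]$) for every residue field $k$ of $R$ at a maximal ideal, then $M$ is zero (resp.\ isomorphic to $R[-r]$).
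\end{lem}

\begin{proof}
The ring $R$ is a finite product of local rings, so we may assume it is local. Take a minimal resolution of $M$: a right bounded complex of free modules of finite rank whose differentials vanish modulo the maximal ideal. Its term of degree $i$ has rank $\dim_k\mathrm{H}^i(k\ol_RM)$.
\end{proof}

\subs{2 - Algebraic groups}

We write $\B^-=\T\U^-$ for the opposite Borel subgroup, $\Delta$ for the set of simple roots, $\U_\alpha$ for the root subgroups and $w_0$ for the longest element of $W$. Each $w\in W$ has a fixed representative $\dot w\in N_\G(\T)$. For the Bruhat decomposition we refer to \cite[Chapter 8]{Sp}.

The group $\Uab=\U/D(\U)$ is the direct product of the $\U_\alpha$ for $\alpha\in\Delta$, and $F$ permutes the factors. By Lang's theorem, $(\Uab)^F=U/D(\U)^F$. Given $\alpha\in\Delta$, let $d\geq1$ be minimal with $F^d(\U_\alpha)=\U_\alpha$. Choose an isomorphism $u_\alpha:\Ga\to\U_\alpha$ such that $F^d(u_\alpha(\zeta))=u_\alpha(\zeta^{q_\alpha})$, where $q_\alpha>1$ is a power of $p$. The homomorphism
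\[ j_\alpha:\Ga\longrightarrow\Uab,\qquad\zeta\longmapsto\prod_{i=0}^{d-1}F^i(u_\alpha(\zeta)) \]
satisfies
\begin{equation}\label{jalpha}
j_\alpha(\zeta)^{-1}F(j_\alpha(\zeta))\,=\,u_\alpha(\zeta^{q_\alpha}-\zeta).
\end{equation}
It identifies $\F_{q_\alpha}$ with the group $V_\alpha=\big(\prod_{i=0}^{d-1}F^i(\U_\alpha)\big)^F\subset(\Uab)^F$.

\subs{3 - Deligne-Lusztig varieties and Gelfand-Graev modules}

For $w,x\in W$, set
\[ \Y(\dot w)=\{g\U\in\G/\U\mid g^{-1}F(g)\in\U\dot w\U\}\qquad\text{and}\qquad\Y_x(\dot w)=\Y(\dot w)\cap\B x\B/\U. \]
The group $G$ acts on $\Y(\dot w)$ on the left, and $\T^{wF}=\{t\in\T\mid\dot wF(t)\dot w^{-1}=t\}$ acts on the right. Each piece $\Y_x(\dot w)$ is stable under $U$ and $\T^{wF}$.

\begin{de}
A character $\psi:U\to\Lambda^\times$ is \textbf{$G$-regular} if it factors through $(\Uab)^F$ and is non-trivial on $V_\alpha$ for all $\alpha\in\Delta$. The corresponding \textbf{Gelfand-Graev module} is $\Gamma_\psi=\mathrm{Ind}_U^G\Lambda_\psi$. We put $e_\psi=|U|^{-1}\sum_{u\in U}\psi(u)^{-1}u$.
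\end{de}

\begin{thm}[Dudas]\label{gg}
Let $\psi$ be $G$-regular and $w\in W$, and write $C=\RG(\Y(\dot w),\Lambda)$. In $\Db{\Lambda\T^{wF}}$ one has $e_\psi C\simeq\Lambda\T^{wF}[-\ell(w)]$, and
\[ C\ol_{\Lambda G}\Gamma_\psi\,\simeq\,\Lambda\T^{wF}[-\ell(w)],\qquad\RHom_{\Lambda G}(C,\Gamma_\psi)\,\simeq\,\Lambda\T^{wF}[\ell(w)]. \]
In the tensor product, $G$ acts on the right of $C$ through $g\mapsto g^{-1}$.
\end{thm}

\begin{rmk}
The two displayed complexes are the two ways of defining ${}^*\mathcal{R}_{\dot w}\Gamma_\psi$. The arXiv version of \cite{Du} uses $\RHom$ and prints the shift as $[-\ell(w)]$. The formula is obtained there by dualizing $e_\psi C$, which reverses the shift, so for $\RHom$ the sign should be read as above.
\end{rmk}

\begin{thm}[Dudas]\label{br}
Let $\psi$ be $G$-regular and $w,x\in W$. In $\Db{\Lambda\T^{wF}}$ one has
\[ e_\psi\RG(\Y_x(\dot w),\Lambda)\,\simeq\,\begin{cases}\Lambda\T^{wF}[-\ell(w)]&\text{if }x=w_0,\\0&\text{otherwise.}\end{cases} \]
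\end{thm}

Theorem \ref{br} implies theorem \ref{gg}. Indeed, for each $i$ the union of the $\Y_x(\dot w)$ with $\ell(x)\leq i$ is closed, so proposition \ref{coho}.(i) gives $e_\psi C\simeq\Lambda\T^{wF}[-\ell(w)]$. By Frobenius reciprocity,
\[ C\ol_{\Lambda G}\Gamma_\psi\simeq e_{\psi^{-1}}C\qquad\text{and}\qquad\RHom_{\Lambda G}(C,\Gamma_\psi)\simeq\RHom_\Lambda(e_\psi C,\Lambda). \]
It remains to note that $\psi^{-1}$ is $G$-regular and that the module $\Lambda\T^{wF}$ is self-dual.

\section{Cohomology of a double Schubert cell}

\subs{1 - A vanishing lemma}

Fix a $G$-regular character $\psi$ and a field $k$ as above. Let $\cL$ be the local system on $\U$ attached to the Lang torsor $u\mapsto u^{-1}F(u)$ and to the reduction of $\psi$ in $k$. It has two properties.
\begin{itemize}
\item $\cL$ is multiplicative. Indeed, by (\ref{funct}) it is pulled back from the local system attached to the Lang isogeny of the commutative group $\Uab$.
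\item For $\alpha\in\Delta$, the restriction of $\cL$ to $\U_\alpha\simeq\Ga$ is a sheaf $\cA$ as in lemma \ref{gauss}. This follows from (\ref{funct}) and (\ref{jalpha}), with $\chi=\psi\circ j_\alpha$. The character $\chi$ stays non-trivial in $k$, since reduction is injective on roots of unity of $p$-power order.
\end{itemize}

\begin{lem}\label{van}
Let $\alpha\in\Delta$, let $\X$ be a variety, and let $\U_\alpha$ act on $\U\times\X$ by left translations, or by right translations, on the first factor. Let $\Z\subset\U\times\X$ be a stable locally closed subvariety, and $\cF$ a rank one local system on $\Z$ which is constant on every orbit. Then $\RG(\Z,\mathrm{pr}_1^*\cL\otimes\cF)=0$.
\end{lem}

\begin{proof}
Write $\U=\U'\rtimes\U_\alpha$, where $\U'$ is the product of the other positive root subgroups. In either case this gives a morphism $\Z\to\U'\times\X$ whose non-empty fibers are the orbits, each isomorphic to $\U_\alpha$. Since $\cL$ is multiplicative, the restriction of $\mathrm{pr}_1^*\cL\otimes\cF$ to such a fiber is $\cL|_{\U_\alpha}$. Apply lemma \ref{gauss} and proposition \ref{coho}.(iii).
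\end{proof}

\subs{2 - Removing one reflection}

For $w\in W$, put
\[ \G_w=\B^-w\B^-\qquad\text{and}\qquad\Cw_w=\U\cap\G_w. \]
If $n\in N_\G(\T)$ represents $w$, the Bruhat decomposition defines a morphism $\tau_n:\G_w\to\T$ by the condition
\[ g\in\U^-\,\tau_n(g)\,n\,\U^-. \]
It is invariant under left and right translations by $\U^-$.

Now suppose that $w=vs$ with $\ell(w)=\ell(v)+1$, where $s$ is the reflection in a simple root $\alpha$. Write $n=n'\dot s$. We use three standard facts.
\begin{itemize}
\item[(a)] The product map $\G_v\times_{\B^-}\G_s\to\G_w$ is an isomorphism. So there is a morphism $\rho:\G_w\to\G_v/\B^-$ with $\rho(gh)=g\B^-$ for $g\in\G_v$ and $h\in\G_s$.
\item[(b)] For such $g$ and $h$, one has $\tau_n(gh)=\tau_{n'}(g)\cdot{}^v\tau_{\dot s}(h)$. This holds because $\G_s=\U_{-\alpha}\T\dot s\U^-$ and ${}^v\U_{-\alpha}\subset\U^-$.
\item[(c)] The parabolic subgroup $\B^-\sqcup\G_s$ equals $\U_\alpha\B^-\sqcup\dot s^{-1}\B^-$ and meets $\U$ in $\U_\alpha$. In particular $\Cw_s=\U_\alpha\smallsetminus\{1\}\simeq\Gm$.
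\end{itemize}

\begin{lem}\label{step}
The product map identifies $\Cw_v\times\Cw_s$ with an open subvariety of $\Cw_w$. Its complement $\Z$ is stable under right translations by $\U_\alpha$, and $\tau_n$ is constant on each orbit in $\Z$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $c\in\Cw_w$ such that $\rho(c)$ lies in the big cell $\U\B^-/\B^-\simeq\U$. It is open, and it contains $\Cw_v\Cw_s$ by (a). For $c\in\Omega$, write $\rho(c)=y\B^-$ with $y\in\U$. Then $y\in\Cw_v$ and $y^{-1}c\in\Cw_s$, and the morphism $c\mapsto(y,y^{-1}c)$ is inverse to the product map.

Let $c\in\Z=\Cw_w\smallsetminus\Omega$. We have $\rho(c)=ch^{-1}\B^-$ for some $h\in\G_s$, and $h^{-1}\notin\U_\alpha\B^-$ because $c\notin\Omega$. By (c), $\rho(c)=c\dot s^{-1}\B^-$. Hence $c=g\dot s$ with $g\in\G_v$. For $z\in\U_\alpha$ we get
\[ cz=(gz')\,\dot s,\qquad\text{where }z'=\dot sz\dot s^{-1}\in\U^-. \]
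By (a), $cz$ lies in $\Cw_w$ and $\rho(cz)=\rho(c)$, so $cz\in\Z$. By (b), $\tau_n(cz)=\tau_{n'}(gz')=\tau_{n'}(g)$, which does not depend on $z$.
\end{proof}

\begin{example}
Take $\G=\mathrm{GL}_3$, $w=w_0$ and $s=(1,2)$. Then
\[ \Cw_{w_0}=\left\{\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}\ \middle|\ c\neq0,\ ab-c\neq0\right\}, \]
and $\tau_n$ is a function of the minors $c$ and $ab-c$. The closed part $\Z$ is given by $b=0$. On it the entry $a$ is free and does not affect $\tau_n$.
\end{example}

\begin{prop}\label{key}
Let $\cK$ be a Kummer sheaf on $\T$. For every $w\in W$ and every representative $n$ of $w$,
\[ \RG(\Cw_w,\cL\otimes\tau_n^*\cK)\,\simeq\,k[-\ell(w)]. \]
\end{prop}

\begin{proof}
We argue by induction on $\ell(w)$, with $\cK$ fixed. The variety $\Cw_1$ is a point. For $w\neq1$, write $w=vs$ as above. By lemmas \ref{step} and \ref{van}, the closed part $\Z$ has no cohomology, so we may replace $\Cw_w$ by $\Cw_v\times\Cw_s$. Since $\cL$ and $\cK$ are multiplicative, (b) shows that our sheaf restricts there to
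\[ (\cL\otimes\tau_{n'}^*\cK)\boxtimes(\cL\otimes\cF), \]
where $\cF$ is the pullback of $\cK$ by the morphism $z\mapsto{}^v\tau_{\dot s}(z)$ from $\Cw_s$ to $\T$. The first factor has cohomology $k[-\ell(v)]$ by induction. As $\cF$ is tame, the second has cohomology $k[-1]$ by lemma \ref{gauss}. The K\"unneth formula concludes the proof.
\end{proof}

\section{Proof of the main theorem}

It remains to prove theorem \ref{br}. For $x\in W$, consider the variety
\[ \widetilde\Y_x=\big\{(u,n)\in\U\times\T\dot x\ \big|\ u^{-1}F(u)\in n\,\U\dot w\U\,F(n)^{-1}\big\}, \]
on which $U$ acts by left multiplication on $u$, and $\T^{wF}$ by right multiplication on $n$. The defining condition says that $un\U\in\Y(\dot w)$. By the Bruhat decomposition, $(u,n)\mapsto un\U$ is therefore an equivariant map $\widetilde\Y_x\to\Y_x(\dot w)$ which is a trivial fibration with fiber the affine space $\U\cap{}^x\U$. It is an isomorphism when $x=w_0$.

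\subs{1 - The pieces with $x\neq w_0$}

By proposition \ref{coho}.(iv), it suffices to show that $e_\psi\RG(\widetilde\Y_x,\Lambda)=0$. The map $(u,n)\mapsto(u^{-1}F(u),n)$ makes $\widetilde\Y_x$ a $U$-torsor over
\[ \Z_x=\big\{(y,n)\in\U\times\T\dot x\ \big|\ y\in n\,\U\dot w\U\,F(n)^{-1}\big\}, \]
pulled back from the Lang torsor of $\U$. If $k$ is the residue field of $\Lambda$, formula (\ref{proj}) gives
\[ k\ol_\Lambda e_\psi\RG(\widetilde\Y_x,\Lambda)\,\simeq\,\RG(\Z_x,\mathrm{pr}_1^*\cL). \]
Since $x\neq w_0$, there is $\alpha\in\Delta$ with $x^{-1}(\alpha)>0$. Then $n^{-1}\U_\alpha n\subset\U$ for all $n\in\T\dot x$, so $\Z_x$ is stable under left translations of $y$ by $\U_\alpha$. The right-hand side vanishes by lemma \ref{van}, and lemma \ref{nak} with $R=\Lambda$ gives $e_\psi\RG(\widetilde\Y_x,\Lambda)=0$.

\subs{2 - The open piece}

Put $m=\dot w_0\,\dot w\,F(\dot w_0)^{-1}$. It represents $w^*=w_0ww_0$, which has the same length as $w$. The map
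\[ \lambda:\T\longrightarrow\T,\qquad t\longmapsto t\,m\,F(t)^{-1}m^{-1} \]
is the Lang isogeny of $w^*F$. We identify its kernel $\T^{w^*F}$ with $\T^{wF}$ through conjugation by $w_0$. For $n=t\dot w_0$, both $n$ and $F(n)$ conjugate $\U$ to $\U^-$, and so
\[ n\,\U\dot w\U\,F(n)^{-1}\,=\,\U^-\,t\,m\,F(t)^{-1}\,\U^-\,=\,\U^-\,\lambda(t)\,m\,\U^-. \]
It follows that
\[ \Y_{w_0}(\dot w)\,\simeq\,\big\{(u,t)\in\U\times\T\ \big|\ u^{-1}F(u)\in\Cw_{w^*}\ \text{ and }\ \tau_m(u^{-1}F(u))=\lambda(t)\big\}. \]
In other words, $\Y_{w_0}(\dot w)$ with its action of $U\times\T^{wF}$ is the pullback of the torsor
\[ \U\times\T\longrightarrow\U\times\T,\qquad(u,t)\longmapsto(u^{-1}F(u),\lambda(t)) \]
along the morphism $\Cw_{w^*}\to\U\times\T$ given by $y\mapsto(y,\tau_m(y))$.

Set $R=\Lambda\T^{wF}$ and $M=e_\psi\RG(\Y_{w_0}(\dot w),\Lambda)$. Let $k$ be the residue field of $R$ at a maximal ideal, $\theta:\T^{wF}\to k^\times$ the resulting character, and $\cK$ the Kummer sheaf attached to $\lambda$ and $\theta$. We apply formula (\ref{proj}) to the character $\psi\otimes\theta$ of $U\times\T^{wF}$, and then proposition \ref{key}:
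\[ k\ol_RM\,\simeq\,\RG(\Cw_{w^*},\cL\otimes\tau_m^*\cK)\,\simeq\,k[-\ell(w)]. \]
This holds for every maximal ideal, so $M\simeq\Lambda\T^{wF}[-\ell(w)]$ by lemma \ref{nak}. Theorems \ref{br} and \ref{gg} are proved.\qed

\begin{rmk}
The group $U$ acts on $M$ through $\psi$, so the last isomorphism is also one of complexes of $(\Lambda U,\Lambda\T^{wF})$-bimodules. Moreover, for a reduced expression $w^*=s_1\cdots s_r$, the induction shows that the whole of $M$ comes from the open subvariety $\Cw_{s_1}\cdots\Cw_{s_r}\simeq(\Gm)^r$ of $\Cw_{w^*}$. This is the open Deodhar cell, in agreement with \cite{Du}.
\end{rmk}

\end{document}
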